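\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cP{{\mathcal P}}
\def\e{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\begin{document}
\title[Interlaced spectra of Toeplitz matrices]{Interlaced spectra and the inverse eigenvalue problem for Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a constructive solution of the inverse eigenvalue problem for real symmetric Toeplitz matrices, whose solvability was proved by Landau through a degree argument. The unknowns are the interlaced eigenvalues of all the sections of the matrix. We characterize them as critical points of an explicit energy, and we prove that an elementary relaxation of this energy converges to a solution, for every list of distinct eigenvalues and from every starting point. The convergence is geometric for almost every list. As applications, we extend Landau's theorem to definite Toeplitz pencils, and we show that the singular values of a real Hankel operator of finite rank can be prescribed together with arbitrary real poles. In particular, any $n$ nonnegative numbers are the singular values of a real triangular Toeplitz matrix.
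\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Inverse spectral problems for Toeplitz and Hankel matrices occur in moment theory, signal processing and the theory of linear systems. General accounts can be found in the books \cite{CG2} and \cite{Pe}. For Hankel operators, G\'erard and Grellier \cite{GG1}, \cite{GG2}, \cite{GG3} discovered that the problem becomes explicitly solvable once the spectrum of a shifted operator is added to the data. In this paper we use their idea in two problems where the matrix has only as many parameters as eigenvalues, so that the additional spectra can no longer be chosen and have to be found. The first one is the construction of a real symmetric Toeplitz matrix from its eigenvalues. The second one is the construction of a Hankel operator from its poles and its singular values.

Let us fix the notation. Given $n\ge 2$ and real numbers $t_0,\dots ,t_{n-1}$, we set
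$$T_k:=(t_{|i-j|})_{1\le i,j\le k}\ ,\quad 1\le k\le n\ ,$$
and we call these matrices the sections of $T:=T_n$. The matrix $T_k$ commutes with the involution $J$ which reverses the order of the coordinates in $\R^k$. Hence it acts on the space of even vectors, $Jf=f$, and on the space of odd vectors, $Jf=-f$, of dimensions $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$. Its eigenvalues are called even or odd accordingly. Following \cite{La}, we say that $T$ is \emph{regular} if the eigenvalues of every section are simple and alternately even and odd, the largest one being even.

\subsection{Inverse spectral theory of real symmetric Toeplitz matrices}
After the work of Delsarte and Genin \cite{DG} and of Friedland \cite{Fr}, the existence problem was settled in \cite{La}.

\begin{theo}[Landau]
Any $n$ real numbers are the eigenvalues of a real symmetric Toeplitz matrix of size $n$. If they are distinct, this matrix can be chosen regular.
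\end{theo}

The proof computes a topological degree and, as Landau points out, it is not constructive. This leaves the following question: {\sl is there an explicit iteration which provably converges to such a matrix, whatever the prescribed eigenvalues?}

Several methods have been proposed. There are iterations of Newton type, by Friedland--Nocedal--Overton \cite{FNO}, Laurie \cite{Lau1}, \cite{Lau2} and Trench \cite{Tr}, and isospectral flows, introduced by Chu and further studied in \cite{DS}. We refer to \cite{CG1} and \cite{CG2} for surveys. To our knowledge, their convergence to a solution has only been proved locally, or observed numerically. One can also resort to general solvers for polynomial systems, by elimination or by tracking all the complex solutions, but these rely on Landau's theorem to know that a real solution will be found. Our first aim is to answer the above question by a descent method, with a convergence proof which is independent of Landau's theorem.

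\subsection{Shifted operators and interlaced arrays}
Let $\Gamma$ be a compact real Hankel operator on $\ell^2(\Z_+)$ and let $S$ be the shift. The moduli of the eigenvalues of $\Gamma$ and of $\Gamma S$ are interlaced. According to \cite{GG1} and \cite{GG2}, every strictly interlaced pair of lists comes from exactly one $\Gamma$, and \cite{GG3} describes what happens when consecutive terms collapse. In particular, in the strict case, the spectra of $\Gamma$ and $\Gamma S$ determine the spectrum of $\Gamma S^2$. Thus the spectra of the successive shifted operators obey a recurrence of order two, and an inverse problem can be viewed as a boundary value problem for this recurrence.

For a Toeplitz matrix, the shifted operators are the sections. Denote by $e_k$ and $o_k$ the monic characteristic polynomials of $T_k$ on even and on odd vectors, with $e_0=o_0=o_1=1$. The recurrence is an identity going back to \cite{DG}, proved in the Appendix,
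\begin{equation}\label{DG}
2e_ko_k=e_{k+1}o_{k-1}+o_{k+1}e_{k-1}\ ,\quad 1\le k\le n-1\ .
\end{equation}

We now forget the matrix and keep the spectra. An \emph{array} is a family of real numbers $x=(x^k_j)_{1\le j\le k\le n}$, and $x^k$ is its $k$-th row. It has \emph{margin} $\delta>0$ if
$$x^{k+1}_j-x^k_j\ge\delta\ ,\quad x^k_j-x^{k+1}_{j+1}\ge \delta\ ,\quad 1\le j\le k\le n-1\ .$$
Two entries of the same row are then at distance at least $2\delta$. The \emph{right neighbours} of $x^k_j$ are $x^{k+1}_j$ and $x^{k-1}_{j-1}$, and its \emph{left neighbours} are $x^{k+1}_{j+1}$ and $x^{k-1}_j$, whenever they exist. Given $a=(a_1>\dots >a_n)$, let $\cP_\delta(a)$ be the set of arrays with margin $\delta$ such that $x^n=a$. The union $\cP(a)$ of these sets is the interior of the Gelfand--Tsetlin polytope, a bounded convex open subset of $\R^{n(n-1)/2}$. To an array $x$ we associate
\begin{equation}\label{eo}
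e_k:=\prod_{j\ {\rm odd}}(X-x^k_j)\ ,\quad o_k:=\prod_{j\ {\rm even}}(X-x^k_j)\ ,\quad \tau_k:=\sum_{j=1}^k(-1)^{j-1}x^k_j\ ,
\end{equation}
and the symmetric Toeplitz matrix $T(x)$ with coefficients
\begin{equation}\label{Tx}
t_0:=\tau_1\ ,\quad t_k:=\frac{\tau_{k+1}-\tau_{k-1}}2\ ,\quad 1\le k\le n-1\ ,
\end{equation}
where $\tau_0=0$.

Identity (\ref{DG}) suggests replacing row $k$ by the roots of the right hand side. For instance, let $n=3$, $x^3=(\lambda_1,\lambda_2,\lambda_3)$ and $x^1_1=z$. The new second row consists of the roots of
$$(X-\lambda_1)(X-\lambda_3)+(X-\lambda_2)(X-z)\ ,$$
and the new first row is their mean value $(\lambda_1+\lambda_2+\lambda_3+z)/4$. Upon iteration, $z$ tends to $(\lambda_1+\lambda_2+\lambda_3)/3$, which is the correct value of $t_0$.

In general, this procedure decreases an energy. In view of the applications, we define it in a slightly wider setting. Let $\kappa$ be one of the two functions
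$$\kappa(d)=\log d\ ,\qquad \kappa(d)=\log\tanh (d/2)\ ,\qquad d>0\ ,$$
and let $h^k_j$ be real numbers which depend only on $k$ and on the parity of $j$. With $\varphi(d):=\int_0^d\kappa(|s|)\,ds$ for $d\in\R$, we set
\begin{equation}\label{W}
W(x):=\sum_{k=1}^{n-1}\sum_{j=1}^k\Big(h^k_jx^k_j+\sum_{i=1}^{k+1}(-1)^{i+j}\varphi(x^{k+1}_i-x^k_j)\Big)\ .
\end{equation}
This function is bounded and real analytic on $\cP(a)$. The choice $\kappa=\log$, $h=0$ will be called the \emph{Toeplitz case}.

\begin{proposition}\label{critical}
Let $\lambda=(\lambda_1>\dots>\lambda_n)$. In the Toeplitz case, the map $x\mapsto T(x)$ is a bijection from the set of critical points of $W$ in $\cP(\lambda)$ onto the set of regular Toeplitz matrices with eigenvalues $\lambda_1,\dots,\lambda_n$. If $x$ is critical, its rows are the spectra of the sections of $T(x)$.
\end{proposition}

The equations of critical points have the form of nested Bethe equations. Lagrangians of the type (\ref{W}) appear in the discrete time Ruijsenaars--Schneider model of Nijhoff, Ragnisco and Kuznetsov \cite{NRK}, and the idea of solving Bethe equations by minimization is due to Yang and Yang \cite{YY}. In contrast with \cite{YY}, we only have convexity in each variable separately. Moreover $W$ stays finite at the boundary of $\cP(a)$, and the main difficulty is to prevent the entries from collapsing.

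\subsection{Main results}
Let $x\in\cP_\delta(a)$. Consider an entry $x^k_j$ with $k<n$, and denote by $\alpha$ its largest left neighbour and by $\beta$ its smallest right neighbour. We shall see that, as a function of this entry alone, $W$ is strictly convex on $(\alpha,\beta)$ and has one critical point there. In the Toeplitz case, this point is the $j$-th largest root of
\begin{equation}\label{Rk}
R_k:=e_{k+1}o_{k-1}+o_{k+1}e_{k-1}\ .
\end{equation}
To \emph{update} $x^k_j$ is to replace it by the point of $[\alpha+\delta,\beta-\delta]$ nearest to this critical point. A \emph{sweep with margin $\delta$} updates all the entries of row $n-1$, then those of row $n-2$, and so on down to row $1$. It maps $\cP_\delta(a)$ into itself. Our iteration is the following.
\begin{equation}\label{iteration}
\begin{array}{l}
\text{Choose $\delta>0$ and $x(0)\in\cP_\delta(a)$. For $m\ge1$, obtain $x(m)$}\\
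\text{from $x(m-1)$ by a sweep with margin $\delta_m:=\delta\, m^{-1/3}$.}
\end{array}
\end{equation}
One may start, for example, from $x^k_j=(x^{k+1}_j+x^{k+1}_{j+1})/2$, with $2\delta=\min_j(a_j-a_{j+1})$.

\begin{theorem}\label{main}
Let $\lambda_1>\dots>\lambda_n$, and run (\ref{iteration}) in the Toeplitz case with $a=\lambda$. For every choice of $\delta$ and $x(0)$, the sequence $T(x(m))$ converges to a regular real symmetric Toeplitz matrix with eigenvalues $\lambda_1,\dots,\lambda_n$. If $\lambda$ lies outside a set of Lebesgue measure zero, the convergence is geometric.
\end{theorem}

A list with repetitions is handled to any accuracy by separating its terms. Since $|t_k|\le\Vert T\Vert$, compactness then gives back the full statement of Landau's theorem. Each sweep amounts to solving $n(n-1)/2$ monotone equations in one real variable. We do not obtain a bound on the number of sweeps in terms of $n$, and we do not claim that the limit is independent of $x(0)$.

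Theorem \ref{main} will be deduced from the following statement.

\begin{theorem}\label{general}
For every $a$, $\kappa$, $h$ as above, the sequence defined by (\ref{iteration}) converges to a critical point of $W$ in the open set $\cP(a)$. If the Hessian of $W$ at this point is invertible, the convergence is geometric.
\end{theorem}

\subsection{Applications to pencils and to Hankel operators}
Other choices of $\kappa$ and $h$ lead to new existence theorems. The first one reduces to Landau's existence statement when $G=I$.

\begin{theorem}\label{pencil}
Let $G$ be a positive definite real symmetric Toeplitz matrix of size $n$, and let $\lambda_1,\dots,\lambda_n\in\R$. There exists a real symmetric Toeplitz matrix $T$ such that $\det(XG-T)=\det G\,\prod_j(X-\lambda_j)$.
\end{theorem}

For the second one, we identify a real sequence $(c_m)\in\ell^2(\Z_+)$ with $u(z)=\sum c_mz^m$, and we set $\Gamma_u:=(c_{i+j})_{i,j\ge0}$. Let $p_1,\dots,p_n$ be a list of points of the open unit disc, invariant under conjugation, repetitions being allowed. As in system theory, we call them poles, and we introduce the space
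\begin{equation}\label{K}
K:=\frac{\R_{n-1}[z]}{(1-p_1z)\cdots(1-p_nz)}\ ,
\end{equation}
where $\R_{n-1}[z]$ consists of real polynomials of degree less than $n$. If $u\in K$, then $\Gamma_u$ acts on $K$ and vanishes on $K^\perp$. The eigenvalues of real Hankel operators are described in \cite{Ob} and \cite{MPT}, and the theory of the pair $(\Gamma,\Gamma S)$ has been developed further in \cite{GG4}, \cite{GPT}, \cite{LT}. In these results the poles are an output of the construction. Their relation to the singular values is a question arising in model reduction, see \cite{ASZ}. We determine the lists of poles which impose no constraint.

\begin{theorem}\label{hankel}
The following assertions are equivalent.
\begin{enumerate}
\item The poles $p_1,\dots,p_n$ are real.
\item For every $s_1\ge\dots\ge s_n\ge0$, there exists $u\in K$ such that the singular values of $\Gamma_u$ on $K$ are $s_1,\dots,s_n$.
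\end{enumerate}
In this case, $u$ can be chosen so that the eigenvalues of $\Gamma_u$ on $K$ are $s_1,-s_2,s_3,-s_4,\dots$
\end{theorem}

When the $s_j$ are distinct and positive, the symbol $u$ is again computed by (\ref{iteration}). If all the poles are $0$, the matrix of $\Gamma_u$ on $K$ is $(c_{i+j})_{0\le i,j<n}$ with $c_m=0$ for $m\ge n$. Reversing the order of its columns, we get the following result.

\begin{corollary}
Any $n$ nonnegative numbers are the singular values of a real triangular Toeplitz matrix of size $n$. Equivalently, every real square matrix can be written $URV$, with $U,V$ orthogonal and $R$ triangular Toeplitz.
\end{corollary}

This strengthens the geometric mean decomposition \cite{JHL}, in which only the main diagonal of $R$ is constant.

\subsection{Organization of the paper}
Section \ref{sectcritical} contains the elementary properties of $W$ and the proof of Proposition \ref{critical}. In Section \ref{sectmult}, which is the heart of the argument, we describe the multiplicities that can appear in a limit of almost critical arrays. Theorems \ref{general}, \ref{main} and \ref{pencil} are proved in Section \ref{sectconv}, and Theorem \ref{hankel} in Section \ref{secthankel}. The Appendix recalls the proof of (\ref{DG}).

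\section{Critical arrays and Toeplitz matrices. Proof of Proposition \ref{critical}}\label{sectcritical}

\subsection{The gradient of the energy}
For $1\le j\le k\le n-1$, the derivative of $W$ with respect to $x^k_j$ is
\begin{equation}\label{F}
F^k_j=h^k_j-\sum_{i=1}^{k+1}(-1)^{i+j}\kappa(|x^k_j-x^{k+1}_i|)+\sum_{i=1}^{k-1}(-1)^{i+j}\kappa(|x^k_j-x^{k-1}_i|)\ .
\end{equation}
The signs obey a simple rule. In each of the rows $k\pm1$, starting from $x^k_j$, the entries to the left contribute with the signs $+,-,+,\dots$, and the entries to the right with the signs $-,+,-,\dots$

\begin{lemma}\label{convex}
As a function of $x^k_j$ alone, $F^k_j$ is an increasing bijection from the interval $(\alpha,\beta)$ between the left and the right neighbours onto $\R$. There exist $c,C>0$, depending only on $a$ and $\kappa$, such that, on $\cP_\delta(a)$,
$$\frac{\partial F^k_j}{\partial x^k_j}\ge c\,\delta\ ,\qquad |\nabla F^k_j|\le\frac C\delta\ .$$
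\end{lemma}

\begin{proof}
The derivative $\kappa'(d)$ equals $1/d$ or $1/\sinh d$. Hence $0<\kappa'(d)\le1/d$, which gives the second estimate. Moreover, $\kappa'$ and $-\kappa''$ have a positive lower bound on $(0,a_1-a_n]$. By the sign rule, $\partial F^k_j/\partial x^k_j$ is the sum of four expressions
$$\kappa'(d_1)-\kappa'(d_2)+\kappa'(d_3)-\cdots\ ,\qquad d_{i+1}\ge d_i+2\delta\ ,$$
one for each row $k\pm1$ and each side. At least two of them are nonempty. A nonempty one either equals $\kappa'(d_1)$ or is at least $\kappa'(d_1)-\kappa'(d_2)$. This gives the first estimate. Finally, since $\kappa(0^+)=-\infty$, the sign rule shows that $F^k_j$ tends to $-\infty$ at $\alpha$ and to $+\infty$ at $\beta$.
\end{proof}

Assume now that $\kappa=\log$. The entry $x^k_j$ has $j$ entries of row $k+1$ and $j-1$ entries of row $k-1$ to its right. As $2j-1$ is odd, (\ref{eo}) and (\ref{F}) yield
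\begin{equation}\label{expF}
\frac{e_{k+1}o_{k-1}}{o_{k+1}e_{k-1}}(x^k_j)=-\exp\big((-1)^j(F^k_j-h^k_j)\big)\ .
\end{equation}
In the Toeplitz case, the zero of $F^k_j$ in $(\alpha,\beta)$ is therefore a root of the polynomial $R_k$ defined by (\ref{Rk}). The $k$ intervals attached to row $k$ are disjoint and decreasingly ordered, and $R_k$ has leading term $2X^k$. Hence this zero is the $j$-th largest root of $R_k$. In particular, $x$ is critical if and only if the polynomials (\ref{eo}) satisfy (\ref{DG}).

\subsection{From a critical array to a matrix}\label{reconstruct}
Let $x\in\cP(\lambda)$, and let $\tilde e_k,\tilde o_k$ be the even and odd characteristic polynomials of the sections $T_k$ of $T(x)$. Since $\Tr(JT_{k+1})=\Tr(JT_{k-1})+2t_k$, definition (\ref{Tx}) means that
\begin{equation}\label{trace}
\Tr(JT_k)=\tau_k\ ,\quad 1\le k\le n\ .
\end{equation}
Assume that $x$ is critical. We prove by induction that $\tilde e_k=e_k$ and $\tilde o_k=o_k$. This is clear for $k=0,1$. If it holds for $k-1$ and $k$, then, since both families satisfy (\ref{DG}),
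\begin{equation}\label{difference}
(\tilde e_{k+1}-e_{k+1})\,o_{k-1}+(\tilde o_{k+1}-o_{k+1})\,e_{k-1}=0\ .
\end{equation}
The polynomials $e_{k-1}$ and $o_{k-1}$ are coprime, and $\deg(\tilde e_{k+1}-e_{k+1})\le\deg e_{k-1}$. Hence there is a constant $b$ such that
$$\tilde e_{k+1}=e_{k+1}+b\,e_{k-1}\ ,\qquad \tilde o_{k+1}=o_{k+1}-b\,o_{k-1}\ .$$
Now $\Tr(JT_{k+1})$ is the sum of the roots of $\tilde e_{k+1}$ minus the sum of the roots of $\tilde o_{k+1}$, that is, $\tau_{k+1}-2b$. By (\ref{trace}), $b=0$. Consequently $T(x)$ is regular and the rows of $x$ are the spectra of its sections. This also proves that $x\mapsto T(x)$ is injective on critical arrays.

\subsection{From a regular matrix to a critical array}
Let $T$ be regular with spectrum $\lambda$, and let $x$ be the array of the eigenvalues of its sections. By the Cauchy interlacing theorem, $x$ belongs to $\cP(\lambda)$ provided $T_k$ and $T_{k+1}$ never have a common eigenvalue. Suppose that $\mu$ is such an eigenvalue. Then the first diagonal entry of $(X-T_{k+1})^{-1}$ has no pole at $\mu$, so the corresponding eigenvector of $T_{k+1}$ has first coordinate $0$. Being even or odd, it also has last coordinate $0$. Deleting either of these two coordinates, we get two independent eigenvectors of $T_k$ for $\mu$, which contradicts regularity. Thus $x\in\cP(\lambda)$. It is critical by (\ref{DG}), and $T=T(x)$ by (\ref{trace}). Proposition \ref{critical} is proved.

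\section{Multiplicities in a limit of almost critical arrays}\label{sectmult}

A key step in \cite{La} is that a limit of regular matrices with simple spectrum is regular. We need a statement of this kind for arrays which do not come from a matrix and which satisfy only one-sided approximate equations. Since the proof proceeds by rescaling, the last row is allowed to vary in this section. We denote by $L^k_j$ the expression (\ref{F}) with $\kappa=\log$ and $h=0$. The sum of the signs in (\ref{F}) is $0$, so $L^k_j$ is invariant under translations and positive dilations of the array.

\begin{proposition}\label{collapse}
Let $y(\nu)$ be a sequence of arrays with $N$ rows, converging to an array $\bar y$, and such that $y(\nu)$ has margin $\delta_\nu>0$, with $\delta_\nu\to0$. Let $\e_\nu\to0$, and let $\gamma^k_j$ be real numbers such that $\gamma^k_i=\gamma^k_j$ whenever $i-j$ is even and $\bar y^k_i=\bar y^k_j$. Assume that, for every $\nu$ and $1\le j\le k<N$, the array $y=y(\nu)$ satisfies the following conditions.
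\begin{enumerate}
\item[(R)] If all the right neighbours of $y^k_j$ are at distance $>2\delta_\nu$ from it, then $L^k_j+\gamma^k_j\ge-\e_\nu$.
\item[(L)] If all the left neighbours of $y^k_j$ are at distance $>2\delta_\nu$ from it, then $L^k_j+\gamma^k_j\le\e_\nu$.
\end{enumerate}
Then every number which occurs in two consecutive rows of $\bar y$ occurs exactly once more in the longer row than in the shorter one.
\end{proposition}

\begin{proof}
We argue by induction on $N$, the case $N=1$ being void. We drop $\nu$ from the notation.

\subsection{The first failure}
Suppose that the conclusion fails for the number $c$. The entries of $y$ which tend to $c$ form what we call the cluster. Let $r_k$ be the number of entries of the cluster in row $k$, with $r_0=0$. By interlacing, $|r_{k+1}-r_k|\le1$. Let $k<N$ be the least index such that
$$r_k\ge1\ ,\quad r_{k+1}\ge1\ ,\quad r_{k+1}\ne r_k+1\ ,$$
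and set $r:=r_k$. By minimality, $r_{k-i}=r-i$ for $0\le i\le r$. Therefore the entries of the cluster in rows $k-r+1,\dots,k$ form an array $Y$ with $r$ rows and margin $\delta_\nu$.

Let $y^+$ and $y^-$ be the largest and the smallest entry of the cluster in row $k$. Each of the rows $k\pm1$ has exactly $r-1$ entries between $y^-$ and $y^+$. In row $k-1$, the cluster has no other entry. In row $k+1$, it has at most one more.

Given $0<d_1<\dots<d_q$, set $\sigma:=\log d_1-\log d_2+\log d_3-\cdots$. Grouping the terms in pairs, we obtain
\begin{equation}\label{sigma}
\sigma\le\log d_q\quad (q\ \text{odd})\ ,\qquad \sigma\le-\sum_{i=1}^{q/2}\frac{d_{2i}-d_{2i-1}}{d_q}\le0\quad(q\ \text{even})\ .
\end{equation}
Assume that the entries of the cluster in row $k+1$ all lie to the left of $y^+$. Then the right neighbours of $y^+$ stay at a distance bounded from below, so (R) applies for large $\nu$. By the sign rule, it reads
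\begin{equation}\label{plus}
\sigma^+_{k+1}+\sigma^+_{k-1}+B^+\ge-o(1)\ .
\end{equation}
Here $\sigma^+_{k\pm1}$ is formed with the distances from $y^+$ to the entries of the cluster in row $k\pm1$, and the constant $B^+$ is the sum of the relevant $\gamma^k_j$ and of the limit of the other terms of $L^k_j$. Likewise, if the entries of the cluster in row $k+1$ all lie to the right of $y^-$, condition (L) gives
\begin{equation}\label{minus}
\sigma^-_{k+1}+\sigma^-_{k-1}-B^-\ge-o(1)\ .
\end{equation}
At least one of these two situations occurs. If $r_{k+1}$ or $r_{k-1}$ is odd, then (\ref{sigma}) shows that the corresponding left hand side tends to $-\infty$, which is absurd. Hence both numbers are even. Since $r_{k-1}=r-1$, $r_{k+1}\in\{r-1,r\}$ and $r_{k+1}\ge1$, we conclude that
$$r\ \text{is odd}\ ,\qquad r\ge3\ ,\qquad r_{k+1}=r_{k-1}=r-1\ .$$

\subsection{The entries of row $k-1$ merge in pairs}
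Now both (\ref{plus}) and (\ref{minus}) hold. The indices of $y^+$ and $y^-$ have the same parity and these entries have the same limit, so $B^+=B^-$. Adding the two inequalities, we find that the sum of the four nonpositive numbers $\sigma^\pm_{k\pm1}$ is at least $-o(1)$. In particular $\sigma^+_{k-1}\to0$. Let $z_1>\dots>z_{r-1}$ be the entries of the cluster in row $k-1$, and set $\Delta:=y^+-y^-$. By (\ref{sigma}),
\begin{equation}\label{pairs}
\frac{z_{2i-1}-z_{2i}}\Delta\longrightarrow0\ ,\quad 1\le i\le\frac{r-1}2\ .
\end{equation}
As $z_1-z_2\ge2\delta_\nu$, we also get $\delta_\nu/\Delta\to0$.

\subsection{Rescaling}
Consider the array $Y':=(Y-y^-)/\Delta$. It has $r<N$ rows, its entries belong to $[0,1]$, and it has margin $\delta_\nu/\Delta\to0$. After extraction, it converges to an array $\bar Y'$. Let us check that it satisfies the assumptions of the proposition.

Take an entry $y^l_j$ of $Y$ with $l<k$. Its neighbours in $y$ which do not belong to $Y$ stay at a distance bounded from below. Hence, for large $\nu$, the distance conditions in (R) and (L) are the same in $y$ and in $Y'$. Next, by the sign rule and the invariance of $L$, the quantity $L^l_j(y)+\gamma^l_j$ is the sum of the corresponding quantity $L(Y')$ and of a remainder, made of $\gamma^l_j$ and of the contributions of the entries outside the cluster. This remainder has a finite limit, which depends only on $l$ and on the parity of $j$. These limits serve as the constants $\gamma$ for $Y'$.

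The induction hypothesis thus applies to $\bar Y'$. By (\ref{pairs}), every number occurring in row $r-1$ of $\bar Y'$ occurs there at least twice. By interlacing it also occurs in row $r$, and therefore it occurs there exactly once more. But row $r$ has only one more entry than row $r-1$. So there is only one such number, and it fills row $r$. This is a contradiction, because row $r$ contains both $0$ and $1$.
\end{proof}

\section{Convergence of the iteration}\label{sectconv}

\subsection{Proof of Theorem \ref{general}}
The proof has three steps.
\begin{itemize}
\item Along a subsequence, the steps are small compared to the margin.
\item A limit point of this subsequence lies in $\cP(a)$ and is critical.
\item The whole sequence converges to this point.
\end{itemize}

\subsubsection{Small steps}
Set $\eta_m:=|x(m)-x(m-1)|$, for the Euclidean norm. By Lemma \ref{convex}, an update in the $m$-th sweep minimizes a function of one variable, with second derivative at least $c\delta_m$, on an interval which contains the previous value of the entry. Each entry is updated once, so
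$$W(x(m-1))-W(x(m))\ge\frac c2\,\delta_m\eta_m^2\ .$$
Since $W$ is bounded, $\sum\delta_m\eta_m^2<\infty$, whereas $\sum\delta_m^3=\infty$. Hence there is a subsequence along which $\eta_m/\delta_m\to0$ and $x(m)$ converges to some $\bar x$ in the closure of $\cP(a)$.

\subsubsection{The limit point is interior}
Let $m$ be a large index in this subsequence, so that $\eta_m\le\delta_m$. Suppose that, in $x(m)$, the right neighbours of $x^k_j$ are at distance $>2\delta_m$ from it. Let $x'\in\cP_{\delta_m}(a)$ be the array obtained just after the update of this entry in the $m$-th sweep. Since $|x'-x(m)|\le\eta_m$, the right neighbours are at distance $>\delta_m$ in $x'$, and minimality gives $F^k_j(x')\ge0$. The set $\cP_{\delta_m}(a)$ being convex, Lemma \ref{convex} yields
\begin{equation}\label{onesided}
F^k_j(x(m))\ge-C\eta_m/\delta_m\ .
\end{equation}
In the same way, $F^k_j(x(m))\le C\eta_m/\delta_m$ if the left neighbours are at distance $>2\delta_m$.

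The function $\kappa(d)-\log d$ extends continuously to $d=0$. Therefore $F^k_j-L^k_j$ converges along the subsequence to a number $\gamma^k_j$, which depends only on $k$, on $\bar x^k_j$ and on the parity of $j$. Proposition \ref{collapse} applies. If a number occurred in rows $k$ and $k+1$ of $\bar x$, it would occur at least twice in row $k+1$. By interlacing it would occur in row $k+2$, and there at least three times, and so on. It would thus be repeated in the last row $a$, which is impossible. Hence $\bar x\in\cP(a)$. Now (\ref{onesided}) and its counterpart hold for all the entries, and $\nabla W(\bar x)=0$.

\subsubsection{Convergence of the whole sequence}
This step is a standard argument, see \cite{AMA}. We use the inequality of \L ojasiewicz \cite{Lo}: as $W$ is real analytic near $\bar x$, there exist $\theta\in[\frac12,1)$ and $C>0$ such that $|W-W(\bar x)|^\theta\le C|\nabla W|$ near $\bar x$. If the Hessian at $\bar x$ is invertible, Taylor's formula shows that one can take $\theta=\frac12$.

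The sequence $w_m:=W(x(m))-W(\bar x)$ is nonincreasing and tends to $0$. By Lemma \ref{convex} and the implicit function theorem, the zero of $F^k_j$ depends continuously on the other entries, and equals $\bar x^k_j$ at $\bar x$. So there is a ball $U$ centered at $\bar x$ with the following property. If $m$ is large and $x(m)\in U$, the next sweep stays in a fixed compact convex subset of $\cP(a)$, and each of its updates selects the zero of $F^k_j$. Each $F^k_j$ then vanishes at a point within distance $\eta_{m+1}$ of $x(m)$. Thus, with constants independent of $m$,
\begin{equation}\label{local}
w_m-w_{m+1}\ge c\,\eta_{m+1}^2\ ,\qquad w_m^\theta\le C|\nabla W(x(m))|\le C'\eta_{m+1}\ .
\end{equation}
By concavity of $w\mapsto w^{1-\theta}$, this implies
$$\eta_{m+1}\le C''\big(w_m^{1-\theta}-w_{m+1}^{1-\theta}\big)\ ,$$
an inequality which is trivial if $w_m=0$. Choose a large $m_0$ in the subsequence such that $|x(m_0)-\bar x|+C''w_{m_0}^{1-\theta}$ is smaller than the radius of $U$. Summing, we see by induction that $x(m)\in U$ for all $m\ge m_0$, and that $\sum\eta_m<\infty$. Hence $x(m)\to\bar x$, with $|x(m)-\bar x|\le C''w_m^{1-\theta}$. If $\theta=\frac12$, then (\ref{local}) gives $w_{m+1}\le(1-c')w_m$ for some $c'>0$, and the convergence is geometric. Theorem \ref{general} is proved.

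\subsection{Proof of Theorem \ref{main}}
The convergence follows from Theorem \ref{general} and Proposition \ref{critical}, since $T(x)$ is an affine function of $x\in\cP(\lambda)$. Let $E$ be the map which sends a real symmetric Toeplitz matrix with simple spectrum to the ordered list of its eigenvalues. It is smooth on an open subset of $\R^n$, so almost every $\lambda$ is a regular value of $E$, by Sard's theorem. It remains to show that, for such $\lambda$, the Hessian of $W$ is invertible at every critical point $x\in\cP(\lambda)$.

Let $\xi$ belong to its kernel, with $\xi^n=0$, and set $x_\e:=x+\e\xi$. Then $\nabla W(x_\e)=O(\e^2)$. By Lemma \ref{convex}, the entries of row $k$ of $x_\e$ are within $O(\e^2)$ of the roots of the corresponding polynomial $R_k$. So the polynomials $e_k,o_k$ of $x_\e$ satisfy (\ref{DG}) up to $O(\e^2)$. Let $\tilde e_k,\tilde o_k$ be those of $T(x_\e)$. By Proposition \ref{critical},
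$$\tilde e_k-e_k=\e f_k+O(\e^2)\ ,\qquad\tilde o_k-o_k=\e g_k+O(\e^2)\ ,$$
for some polynomials $f_k,g_k$, which vanish for $k=0,1$. If they vanish for $k-1$ and $k$, the terms of order $\e$ in (\ref{DG}) give $f_{k+1}o_{k-1}+g_{k+1}e_{k-1}=0$, where $e_{k-1},o_{k-1}$ are taken at $\e=0$. As in subsection \ref{reconstruct}, $f_{k+1}=b\,e_{k-1}$ and $g_{k+1}=-b\,o_{k-1}$, and (\ref{trace}), which holds for every $\e$, forces $b=0$.

Therefore the spectrum of the $k$-th section of $T(x_\e)$ is $x^k+\e\xi^k+O(\e^2)$. Taking $k=n$, we find that the derivative of $T(x_\e)$ belongs to the kernel of the differential of $E$, hence is $0$. Then $T(x_\e)$ is constant, and $\xi=0$. This completes the proof.

\subsection{Proof of Theorem \ref{pencil}}
Since $\Vert T\Vert\le\Vert G\Vert\max|\lambda_j|$ for any solution, a compactness argument reduces the proof to the case $\lambda_1>\dots>\lambda_n$. Let $g_k^\pm>0$ be the determinants of the section $G_k$ on even and on odd vectors. By Lemma \ref{DGlemma} of the Appendix,
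$$\theta_k:=\frac{g^+_{k+1}g^-_{k-1}}{2g_k^+g_k^-}\quad\text{satisfies}\quad 1-\theta_k=\frac{g^-_{k+1}g^+_{k-1}}{2g_k^+g_k^-}\ ,$$
so that $0<\theta_k<1$. Given $T$, let $\tilde e_k,\tilde o_k$ now denote the determinants of $XG_k-T_k$ on even and on odd vectors, divided by $g_k^+$ and $g_k^-$. They are monic, and the same lemma gives
\begin{equation}\label{DGtheta}
\tilde e_k\tilde o_k=\theta_k\,\tilde e_{k+1}\tilde o_{k-1}+(1-\theta_k)\,\tilde o_{k+1}\tilde e_{k-1}\ .
\end{equation}
Apply Theorem \ref{general} with $a=\lambda$, $\kappa=\log$ and $h^k_j=(-1)^j\log\frac{\theta_k}{1-\theta_k}$. By (\ref{expF}), the polynomials $e_k,o_k$ of the resulting critical array satisfy (\ref{DGtheta}) as well.

Choose $t_0$ so that $\tilde e_1=e_1$. Suppose that $t_0,\dots,t_{k-1}$ have been chosen so that the two families agree up to the index $k$. For every $t_k$, we obtain (\ref{difference}) with the weights $\theta_k$ and $1-\theta_k$, whence $\tilde e_{k+1}-e_{k+1}=b\,e_{k-1}$. By Lemma \ref{DGlemma}, $b$ is a nonconstant affine function of $t_k$. We choose $t_k$ so that $b=0$, and then $\tilde o_{k+1}=o_{k+1}$ too. For $k+1=n$, this is the claim.

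\section{Extension to Hankel operators. Proof of Theorem \ref{hankel}}\label{secthankel}

\subsection{A matrix model}
The space $K$ defined by (\ref{K}) is invariant under $S^*$, and the range of $\Gamma_u$ is spanned by the functions $S^{*m}u$. For $u\in K$, we regard $\Gamma_u$ as a symmetric operator on the Euclidean space $K$. Let $Z$ be the restriction of $S^*$ to $K$, and let
$$A:=(I-Z)(I+Z)^{-1}\ .$$
Since $Z^m\to0$, the eigenvalues of $A$ have positive real parts. Each $p_k$ is an eigenvalue of $Z$, with eigenvector $(1-p_kz)^{-1}$ in the complexification of $K$. The identity $\Vert f\Vert^2-\Vert Zf\Vert^2=f(0)^2$ shows that $I-Z^TZ$ is nonnegative of rank one. Hence so is
$$A+A^T=2(I+Z^T)^{-1}(I-Z^TZ)(I+Z)^{-1}=:vv^T\ .$$
Moreover, $Z\Gamma_u=\Gamma_{S^*u}$ is symmetric, so that $A\Gamma_u=\Gamma_uA^T$. We infer the rank one relation
\begin{equation}\label{rankone}
A\Gamma_u+\Gamma_uA=\Gamma_u\,vv^T\ ,
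\end{equation}
which is the one underlying the balanced realizations of \cite{Ob}. For $p\in(-1,1)$, set
$$b_p(z):=\frac{z-p}{1-pz}\ ,\qquad\omega:=\frac{1-p}{1+p}>0\ .$$
A direct calculation gives $b_p(Z)=(\omega-A)(\omega+A)^{-1}$, and $b_p(Z)\Gamma_u$ is the Hankel operator with symbol $b_p(S^*)u\in K$. For $p=0$, it is the shifted operator $\Gamma_uS$.

\subsection{Necessity of real poles}
Assume (2), and apply it with $s_j=\eta^j$, $0<\eta<\frac12$. Let $\lambda_j=\pm\eta^j$ be the eigenvalues of the resulting operator. In an orthonormal basis of eigenvectors, (\ref{rankone}) reads
$$A_{ij}=\frac{\lambda_i}{\lambda_i+\lambda_j}\,v_iv_j\ ,$$
where $\sum v_j^2=2\Tr A$ is independent of $\eta$. As $\eta\to0$, these matrices remain bounded, and their entries with $i>j$ tend to $0$. They all have the characteristic polynomial of $A$, which is therefore that of a real triangular matrix. Hence the eigenvalues of $A$ and of $Z$ are real, and (1) follows.

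\subsection{A relation between three consecutive spectra}
The next lemma replaces (\ref{DG}). That rank one relations such as (\ref{rankone}) produce bilinear identities for determinants is well known in soliton theory, see \cite{KG}.

\begin{lemma}\label{three}
Let $u\in K$ and $p,p'\in(-1,1)$, with associated numbers $\omega,\omega'$. Set
$$M_+:=\Gamma_u\ ,\qquad M:=b_p(Z)M_+\ ,\qquad M_-:=b_{p'}(Z)M\ .$$
If $\mu$ is a simple eigenvalue of $M$ and $-\mu$ is not an eigenvalue of $M$, then
$$\omega\det(\mu-M_+)\det(\mu+M_-)+\omega'\det(\mu+M_+)\det(\mu-M_-)=0\ .$$
\end{lemma}

\begin{proof}
The assumptions on $\mu$ are stable under small perturbations of $p$. By continuity, we may thus assume that $\omega$ is not an eigenvalue of $A$. For real $\zeta$ such that $\zeta+A$ is invertible, set
$$M_\zeta:=(\zeta-A)(\zeta+A)^{-1}M\ ,\qquad w^T:=v^T(\zeta+A)^{-1}\ .$$
Then $M_-=M_{\omega'}$ and $M_+=M_{-\omega}$. With $g:=Mv$, relation (\ref{rankone}) for $M$ gives
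$$(\zeta+A)M_\zeta=M(\zeta+A)-gv^T\ ,$$
so $M_\zeta$ is similar to $M-gw^T$. Let $f$ be a unit eigenvector of $M$ for $\mu$, and let $\chi$ be the characteristic polynomial of $M$. The adjugate of $\mu-M$ is $\chi'(\mu)ff^T$, whence
$$\det(\mu-M_\zeta)=\mu\chi'(\mu)\,(v^Tf)(w^Tf)\ .$$
On the other hand, (\ref{rankone}) implies $(\mu+M)Af=(v^Tf)g$. Therefore
\begin{align*}
(v^Tf)\det(\mu+M_\zeta)&=\det(\mu+M)\,(v^Tf)\big(1-w^T(\mu+M)^{-1}g\big)\\
&=\det(\mu+M)\,(v^Tf-w^TAf)=\det(\mu+M)\,\zeta\,w^Tf\ .
\end{align*}
Comparing the two formulae, we obtain
$$\zeta\det(\mu-M_\zeta)=\gamma\det(\mu+M_\zeta)\ ,\qquad\gamma:=\frac{\mu\chi'(\mu)(v^Tf)^2}{\det(\mu+M)}\ ,$$
where $\gamma$ does not depend on $\zeta$. The lemma follows by eliminating $\gamma$ between the cases $\zeta=\omega'$ and $\zeta=-\omega$.
\end{proof}

\subsection{Construction of the symbol}
Assume that the poles are real, and set $\omega_k:=(1-p_k)/(1+p_k)$. Since $K$ is finite dimensional and $\Vert u\Vert\le\Vert\Gamma_u\Vert$, it is enough to treat the case $s_1>\dots>s_n>0$. Let $x$ be the critical array provided by Theorem \ref{general} for
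$$a_j=\log s_j\ ,\qquad\kappa(d)=\log\tanh(d/2)\ ,\qquad h^k_j=\log(\omega_k/\omega_{k+1})\ .$$
We set
$$\lambda^k_j:=(-1)^{j-1}\exp(x^k_j)\ ,\qquad\pi_k^\pm(X):=\prod_{j=1}^k(X\pm\lambda^k_j)\ ,\qquad\pi_0^\pm:=1\ .$$
Let $\mu=\lambda^k_j$ with $k<n$. For $l=k\pm1$, the number $(\mu-\lambda^l_i)/(\mu+\lambda^l_i)$ is negative exactly when $x^l_i>x^k_j$, and the logarithm of its modulus is $(-1)^{i+j}\kappa(|x^k_j-x^l_i|)$. Counting signs as for (\ref{expF}), we see that the equation $F^k_j=0$ reads
\begin{equation}\label{bethe}
\omega_{k+1}\,\pi^-_{k+1}(\mu)\,\pi^+_{k-1}(\mu)+\omega_k\,\pi^+_{k+1}(\mu)\,\pi^-_{k-1}(\mu)=0\ .
\end{equation}

Denote by $K_k$ the space (\ref{K}) built with $p_1,\dots,p_k$. Starting from $u_0:=0$, define $u_k\in K_k$ by
$$u_k:=b_{p_k}u_{k-1}+\frac{\beta_k}{1-p_kz}\ ,$$
where $\beta_k\in\R$ is determined by the condition
\begin{equation}\label{traceH}
\Tr\Gamma_{u_k}=\frac{u_k(1)+u_k(-1)}2=\sum_{j=1}^k\lambda^k_j\ .
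\end{equation}
This is possible, because the coefficient of $\beta_k$ in the trace is $(1-p_k^2)^{-1}$. The operator $b_p(S^*)$ is the adjoint of the isometry of multiplication by $b_p$, and it annihilates $(1-pz)^{-1}$. Hence $b_{p_k}(S^*)u_k=u_{k-1}$.

We claim that the nonzero eigenvalues of $\Gamma_{u_k}$ are $\lambda^k_1,\dots,\lambda^k_k$. This is clear for $k=0$, and follows from (\ref{traceH}) for $k=1$. Assume it for $k-1$ and $k$, and set $\tilde\pi^\pm(X):=\det(X\pm\Gamma_{u_{k+1}})$, computed on $K_{k+1}$. Apply Lemma \ref{three} on $K_{k+1}$, with $p=p_{k+1}$ and $p'=p_k$. Then $M=\Gamma_{u_k}$, $M_-=\Gamma_{u_{k-1}}$ and $\det(X\pm M_-)=X^2\pi^\pm_{k-1}(X)$. We find that (\ref{bethe}) also holds with $\tilde\pi^\pm$ in place of $\pi^\pm_{k+1}$, at each $\mu=\lambda^k_j$. Since $\pi^\pm_{k-1}(\mu)\ne0$, the polynomial
$$D:=\tilde\pi^-\pi^+_{k+1}-\tilde\pi^+\pi^-_{k+1}$$
vanishes at these $k$ points. It is odd, so it has $2k$ distinct roots $\pm\lambda^k_j$. Its degree is at most $2k+1$, and the coefficient of $X^{2k+1}$ vanishes by (\ref{traceH}). Thus $\deg D\le2k-1$, and $D=0$. As $\pi^-_{k+1}$ and $\pi^+_{k+1}$ are coprime, $\pi^-_{k+1}$ divides $\tilde\pi^-$, and these two monic polynomials are equal. This proves the claim.

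The symbol $u:=u_n$ belongs to $K$, and the eigenvalues of $\Gamma_u$ on $K$ are the numbers $(-1)^{j-1}s_j$. Theorem \ref{hankel} is proved. Notice that $u_n$ is a continuous function of the array, so it is the limit of the symbols built in the same way from the iterates $x(m)$.

\appendix
\section{The Delsarte--Genin identity}

We recall the following classical identity, see \cite{DG}, and include its short proof.

\begin{lemma}\label{DGlemma}
Let $M_k=(m_{|i-j|})_{1\le i,j\le k}$ be the sections of a real symmetric Toeplitz matrix. Denote by $D_k^+$ and $D_k^-$ the determinants of $M_k$ on even and on odd vectors, with $D_0^\pm=D_1^-=1$. For $k\ge1$,
$$2D_k^+D_k^-=D^+_{k+1}D^-_{k-1}+D^-_{k+1}D^+_{k-1}\ ,$$
and $D^\pm_{k+1}$ is an affine function of $m_k$, with slope $\pm D^\pm_{k-1}$.
\end{lemma}

\begin{proof}
Let $f$ be the first vector of the canonical basis of $\R^{k+1}$, and let $f_\pm:=(f\pm Jf)/\sqrt2$. The even vectors orthogonal to $f_+$ are those whose extreme coordinates vanish, and the compression of $M_{k+1}$ to this subspace is the even part of $M_{k-1}$. The same holds for odd vectors and $f_-$. The coefficient $m_k$ enters $M_{k+1}$ through the term $m_k(f_+f_+^T-f_-f_-^T)$, which gives the last assertion.

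For the identity, we may assume by density that $M_{k+1}$ is invertible. By Cramer's rule,
$$f_\pm^TM_{k+1}^{-1}f_\pm=\frac{D^\pm_{k-1}}{D^\pm_{k+1}}\ ,\qquad f^TM_{k+1}^{-1}f=\frac{D_k^+D_k^-}{D_{k+1}^+D_{k+1}^-}\ .$$
Since $f=(f_++f_-)/\sqrt2$ and $M_{k+1}^{-1}$ preserves parity, the last quantity is the mean of the first two.
\end{proof}

Identity (\ref{DG}) is the special case $M_k=XI-T_k$.

\begin{thebibliography}{99}

\bibitem{AMA} P.-A. Absil, R. Mahony, B. Andrews, \emph{Convergence of the iterates of descent methods for analytic cost functions}, SIAM J. Optim. 16 (2005), 531--547.

\bibitem{ASZ} A. C. Antoulas, D. C. Sorensen, Y. Zhou, \emph{On the decay rate of Hankel singular values and related issues}, Systems Control Lett. 46 (2002), 323--342.

\bibitem{CG1} M. T. Chu, G. H. Golub, \emph{Structured inverse eigenvalue problems}, Acta Numer. 11 (2002), 1--71.

\bibitem{CG2} M. T. Chu, G. H. Golub, \emph{Inverse Eigenvalue Problems: Theory, Algorithms, and Applications}, Oxford University Press, 2005.

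\bibitem{DG} P. Delsarte, Y. Genin, \emph{Spectral properties of finite Toeplitz matrices}, in Mathematical Theory of Networks and Systems, Lecture Notes in Control and Inform. Sci. 58, Springer, 1984, 194--213.

\bibitem{DS} F. Diele, I. Sgura, \emph{Isospectral flows and the inverse eigenvalue problem for Toeplitz matrices}, J. Comput. Appl. Math. 110 (1999), 25--43.

\bibitem{Fr} S. Friedland, \emph{Inverse eigenvalue problems for symmetric Toeplitz matrices}, SIAM J. Matrix Anal. Appl. 13 (1992), 1142--1153.

\bibitem{FNO} S. Friedland, J. Nocedal, M. L. Overton, \emph{The formulation and analysis of numerical methods for inverse eigenvalue problems}, SIAM J. Numer. Anal. 24 (1987), 634--667.

\bibitem{GG1} P. G\'erard, S. Grellier, \emph{Invariant tori for the cubic Szeg\H{o} equation}, Invent. Math. 187 (2012), 707--754.

\bibitem{GG2} P. G\'erard, S. Grellier, \emph{Inverse spectral problems for compact Hankel operators}, J. Inst. Math. Jussieu 13 (2014), 273--301.

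\bibitem{GG3} P. G\'erard, S. Grellier, \emph{Multiple singular values of Hankel operators}, arXiv:1402.1716.

\bibitem{GG4} P. G\'erard, S. Grellier, \emph{The cubic Szeg\H{o} equation and Hankel operators}, Ast\'erisque 389 (2017).

\bibitem{GPT} P. G\'erard, A. Pushnitski, S. Treil, \emph{An inverse spectral problem for non-compact Hankel operators with simple spectrum}, arXiv:2211.00965.

\bibitem{JHL} Y. Jiang, W. W. Hager, J. Li, \emph{The geometric mean decomposition}, Linear Algebra Appl. 396 (2005), 373--384.

\bibitem{KG} A. Kasman, M. Gekhtman, \emph{Solitons and almost-intertwining matrices}, J. Math. Phys. 42 (2001), 3540--3551.

\bibitem{La} H. J. Landau, \emph{The inverse eigenvalue problem for real symmetric Toeplitz matrices}, J. Amer. Math. Soc. 7 (1994), 749--767.

\bibitem{Lau1} D. P. Laurie, \emph{A numerical approach to the inverse Toeplitz eigenproblem}, SIAM J. Sci. Statist. Comput. 9 (1988), 401--405.

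\bibitem{Lau2} D. P. Laurie, \emph{Initial values for the inverse Toeplitz eigenvalue problem}, SIAM J. Sci. Comput. 22 (2001), 2239--2255.

\bibitem{LT} Z. Liang, S. Treil, \emph{A dynamical system approach to the inverse spectral problem for Hankel operators: the general case}, arXiv:2204.00115.

\bibitem{Lo} S. \L ojasiewicz, \emph{Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels}, in Les \'Equations aux D\'eriv\'ees Partielles, CNRS, Paris, 1963, 87--89.

\bibitem{MPT} A. V. Megretskii, V. V. Peller, S. R. Treil, \emph{The inverse spectral problem for self-adjoint Hankel operators}, Acta Math. 174 (1995), 241--309.

\bibitem{NRK} F. W. Nijhoff, O. Ragnisco, V. B. Kuznetsov, \emph{Integrable time-discretisation of the Ruijsenaars--Schneider model}, Comm. Math. Phys. 176 (1996), 681--700.

\bibitem{Ob} R. J. Ober, \emph{Balanced realizations: canonical form, parametrization, model reduction}, Internat. J. Control 46 (1987), 643--670.

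\bibitem{Pe} V. V. Peller, \emph{Hankel Operators and Their Applications}, Springer, 2003.

\bibitem{Tr} W. F. Trench, \emph{Numerical solution of the inverse eigenvalue problem for real symmetric Toeplitz matrices}, SIAM J. Sci. Comput. 18 (1997), 1722--1736.

\bibitem{YY} C. N. Yang, C. P. Yang, \emph{Thermodynamics of a one-dimensional system of bosons with repulsive delta-function interaction}, J. Math. Phys. 10 (1969), 1115--1122.

\end{thebibliography}
\end{document}
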